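\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}
\usepackage{algorithm}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\len}{\operatorname{len}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{On the computational complexity of the Euclidean traveling salesman problem with cities on few lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Euclidean traveling salesman problem when the $n$ cities lie on $L$ lines. Polynomial-time algorithms were known for parallel or almost parallel lines, for two perpendicular lines, and for a configuration that is fixed in advance. We show that the complexity of the general problem is $n^{\Theta(L)}$, in the following sense: (1) an optimal tour can be found in $n^{O(L)}$ time for arbitrary lines in any dimension, and the lines need not be given; (2) the problem is W[1]-hard with parameter $L$, and under the Exponential Time Hypothesis it has no $g(L)n^{o(L)}$-time algorithm, even for parallel lines in the plane. Hence the exponent in Rote's 1992 algorithm for parallel lines is optimal up to a constant factor. Our algorithm only needs a spanning tree that is short inside every ball, so the same upper bound holds for cities on $L$ convex curves or on a plane algebraic curve of degree $L$.
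\end{abstract}

\section{Introduction}
Let $P$ be a set of $n\ge 3$ points in $\Real^d$, called \emph{cities}. A \emph{tour} is a Hamiltonian cycle on $P$, and the Euclidean traveling salesman problem (TSP) asks for a tour $T$ that minimizes $\sum_{e\in T}|e|$, where $|e|$ is the Euclidean length of edge $e$. The \emph{TSP on lines} (LTSP) is the special case in which $P$ is contained in a union of $L$ lines. The lines depend on the instance. They may cross at any angle, and they may be arbitrarily close to each other.

The study of this problem goes back to Cutler~\cite{cutler}, who solved the case of three parallel lines in 1980. Rote~\cite{rote} gave a dynamic program (DP) for $L$ parallel lines that takes $O(n^L)$ time for fixed $L$. His algorithm sweeps all lines in a common direction, and no such direction is available when lines cross. Even the case of two perpendicular lines remained open from Cutler's paper until the work of \c{C}ela, Deineko and Woeginger~\cite{cela} in 2012. These results leave two questions. Is the LTSP polynomially solvable for every constant $L$? Must the exponent grow with $L$? We answer both in the affirmative.

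We obtain the algorithm from a more general problem. Let $B(x,r)$ be the closed ball with center $x$ and radius $r$. The \emph{density} of a multiset $E$ of edges on $P$ is
\begin{equation}\label{eq:density}
\mu(E)=\sup_{x\in P,\ r>0}\ \frac1r\sum_{\substack{e\in E\text{ with an}\\ \text{endpoint in }B(x,r)}}\min\{|e|,r\}.
\end{equation}
This is a discrete form of the packedness of curves~\cite{driemel}. In the \emph{TSP with bounded density} (DTSP), the input includes a spanning tree $F$ of $P$, and the parameter is $\mu=\mu(F)$. Tables~\ref{table:d} and~\ref{table:l} list the complexity of the two problems. Entries in bold are proved here, and ETH stands for the Exponential Time Hypothesis.

\begin{table}[htb]
\caption{Complexity of the DTSP with constant $\mu$}\label{table:d}
\centering
\begin{tabular}{l||l|l}
\hline\hline
 & Constant dimension & Varying dimension\\
\hline
Euclidean norm & \textbf{Polynomially solvable} & \textbf{Polynomially solvable}\\
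Arbitrary norm & \textbf{Polynomially solvable} & \textbf{NP-hard}\\
\hline
\end{tabular}
\end{table}

\begin{table}[htb]
\caption{Complexity of the LTSP}\label{table:l}
\centering
\begin{tabular}{l||l|l}
\hline\hline
 & Running time & Excluded under ETH\\
\hline
Two perpendicular lines in $\Real^2$ & $O(n^2)$~\cite{cela} & \\
$L$ parallel lines in $\Real^2$ & $O(n^L)$~\cite{rote} & $\boldsymbol{g(L)\,n^{o(L)}}$\\
$L$ arbitrary lines in $\Real^d$ & $\boldsymbol{n^{O(L)}}$ & $\boldsymbol{g(L)\,n^{o(L)}}$\\
\hline
\end{tabular}
\label{table:l}
\end{table}

The plan of the algorithm comes from the work of Ahmed, He, Li and Nemhauser~\cite{ahmed} on minimum-concave-cost flow in a grid with few rows. They show that deleting an arc from a suitable spanning tree solution splits each row into a bounded number of intervals. The possible states of an optimal solution can then be listed without knowing that solution, and a DP over the list is exact. We carry this idea over from flows to tours. We arrange all cities in one cyclic row, and prove that an optimal tour can be cut recursively so that each piece occupies $O(\mu)$ intervals of the row. The bound in~\cite{ahmed} follows from planarity. Ours follows from the optimality of the tour, and for this reason it tolerates crossing lines and high dimension.

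We work in the real RAM model, as is usual for exact Euclidean problems, and assume that the pairwise distances have been computed. The DP only adds and compares distances. If it is run on distances rounded to $b$ binary places, it returns a tour within $2n2^{-b}$ of the optimum. The constants in our exponents are absolute but very large, so the algorithm does not replace the specialized ones where those apply.

We next review related work. The TSP is NP-hard in the plane~\cite{papadimitriou}. In constant dimension it can be solved in $2^{O(n^{1-1/d})}$ time, which is optimal under ETH~\cite{deberg}. Solvable special cases are surveyed in~\cite{burkard}. Rote's algorithm also covers segments that are almost parallel. Deineko, van Dal and Rote~\cite{dvr} and Deineko and Woeginger~\cite{dw} treat cities on the convex hull together with one or several parallel lines inside it. Crossing-free tours on $L$ nested convex layers can be counted in $n^{O(L)}$ time~\cite{alvarez}. The result closest to our upper bound is that of Rubinstein, Thomas and Wormald~\cite{rtw}, who give a polynomial-time algorithm for cities on a fixed set of smooth curves of finite length. Their curves are not part of the input, whereas our bound is uniform over all configurations. Exact algorithms have also been designed for narrow strips~\cite{alkema} and for sets of low fractal dimension~\cite{sidiropoulos}.

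Two neighboring problems are fixed-parameter tractable: the TSP parameterized by the number of cities inside the convex hull~\cite{dhow}, and the rectilinear TSP parameterized by the number of horizontal lines~\cite{cambazard}. We know of no earlier result that rules out such an algorithm for the LTSP.

Several of our tools are standard. Patching a tour inside a ball is central to approximation schemes~\cite{arora}, and Bartal, Gottlieb and Krauthgamer~\cite{bartal} use it to compare the local length of a tour with that of a spanning tree. The scarcity of long edges in an optimal tour, and separators derived from it, appear in~\cite{smith,deberg}. Separators for packed graphs in constant dimension appear in~\cite{deryckere}. Merging path systems along a decomposition is used in~\cite{cook}, and disk packings serve as lower bounds in~\cite{junger}.

Section~\ref{sec:method} presents the algorithm and the property of optimal tours on which it rests. Sections~\ref{sec:D} and~\ref{sec:L} treat the DTSP and the LTSP, each with its solvable cases first and its hard cases second. Section~\ref{sec:ext} covers curves and other norms, and Section~\ref{sec:con} concludes.

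\section{Methodology}\label{sec:method}
We write $[k]=\{1,\ldots,k\}$. For $X\subseteq P$ and a multiset $E$ of edges, $\delta_E(X)$ consists of the edges of $E$ with exactly one endpoint in $X$. By the triangle inequality, a connected multigraph with even degrees can be shortcut to a cycle through any subset of its vertices without increasing its length.

Fix a spanning tree $F$ of $P$ and let $\mu=\mu(F)$. Taking $r$ small in~\eqref{eq:density} shows that $\mu\ge1$. The value $\mu$ can be computed in polynomial time, because for fixed $x$ the ratio in~\eqref{eq:density} can increase only when a new city enters the ball.

\subsection{Problem reformulation and the algorithm}
Let $\Gamma$ be the cycle that lists the cities in the order in which a depth-first search of $F$ first meets them. An \emph{interval} is a set of consecutive cities of $\Gamma$. The edges of $\Gamma$ correspond to walks in $F$ that together use each tree edge twice. Hence
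\begin{equation}\label{eq:guide}
|\delta_\Gamma(X)|\le 2|\delta_F(X)|\qquad\text{for all }X\subseteq P.
\end{equation}
Given a tour $T$, put $\partial(X)=|\delta_T(X)|+|\delta_\Gamma(X)|$.

\begin{definition}
A tour $T$ has \emph{width at most $w$} if $P$ can be split recursively into two nonempty parts, down to single cities, so that every set $X$ that occurs satisfies $\partial(X)\le w$.
\end{definition}

\noindent The search for a short tour of width at most $w$ is a DP with the following elements.
\begin{enumerate}
\item States. A state consists of a nonempty proper subset $X$ of $P$ that is a union of at most $w$ intervals, and a list of at most $w$ pairs of cities of $X$. A \emph{realization} of the state is a system of disjoint paths with vertex set $X$ whose pairs of endpoints are the listed pairs. A path may be a single city.
\item Stages. The state belongs to stage $|X|$.
\item Decisions. A decision chooses two states with disjoint sets $X_1$ and $X_2$, and at most $w$ edges between $X_1$ and $X_2$. Its \emph{outcome} is the union of these edges with realizations of the two states.
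\item The cost. The cost of a realization is its length.
\end{enumerate}
The decision alone determines whether the outcome is a tour, whether it is a system of paths, and what the endpoints of those paths are. None of this depends on the realizations used.

\begin{algorithm}[htb]
\caption{The algorithm for tours of width at most $w$}\label{alg}
\begin{enumerate}
\item Enumerate all states. For each single city, store the path without edges.
\item For $t=2,\ldots,n-1$, try every decision with $|X_1|+|X_2|=t$ on the stored realizations. For each state of stage $t$, store the shortest outcome that realizes it, if there is one.
\item Try every decision with $X_1\cup X_2=P$, and return the shortest outcome that is a tour.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:dp}
Algorithm~\ref{alg} takes $n^{O(w)}$ time. If some optimal tour has width at most $w$, the algorithm returns an optimal tour.
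\end{theorem}
\begin{proof}
A state or a decision is specified by $O(w)$ cities, which gives the running time. Let $T$ be an optimal tour with a recursive splitting as in the definition. Each proper subset $X$ in the splitting has $|\delta_\Gamma(X)|/2$ maximal intervals, and $T$ induces $|\delta_T(X)|/2$ paths on it. So these paths realize a state. If a set is split into $X_1$ and $X_2$, the edges of $T$ between the parts lie in $\delta_T(X_1)$ and therefore form a decision. By induction on $|X|$, the algorithm stores a realization of the state of $X$ that is no longer than the one induced by $T$. In the last step it finds a tour that is no longer than $T$.
\end{proof}

It remains to bound the width of an optimal tour.

\subsection{Characterization of an optimal tour}
We show that an optimal tour inherits the low density of $F$.

\begin{lemma}\label{lem:local}
For each $x\in P$ and $r>0$, there is a path of length at most $8\mu r$ with vertex set $P\cap B(x,r)$.
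\end{lemma}
\begin{proof}
Consider the edges of $F$ with an endpoint in $B(x,2r)$. Let $A$ consist of those of length at most $2r$, let $a$ be the length of $A$, and let $b$ be the number of the others. Then $a+2rb\le 2\mu r$.

Suppose that more than one component of $(P,A)$ meets $B(x,r)$. Such a component either contains a city outside $B(x,2r)$, and then has length at least $r$, or is incident to one of the $b$ long edges, since $F$ is connected. So the number of these components is at most $a/r+2b\le2\mu$. This bound also holds if there is only one. Join each of them to $x$ by an edge of length at most $r$. We obtain a connected graph of length at most $4\mu r$ that contains $P\cap B(x,r)$. Doubling and shortcutting it gives the path.
\end{proof}

\begin{proposition}\label{prop:tour}
Every optimal tour $T$ satisfies $\mu(T)\le 300\mu$.
\end{proposition}
\begin{proof}
Fix $x\in P$ and $r>0$. Delete from $T$ all edges with both endpoints in $B(x,2r)$, and add a path of length at most $16\mu r$ on $P\cap B(x,2r)$. The resulting graph is connected, and all its vertices of odd degree lie on the path. Doubling some edges of the path makes all degrees even. Since $T$ is optimal, the deleted edges have total length at most $32\mu r$.

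Every other edge of $T$ with an endpoint in $B(x,r)$ is longer than $r$; call these edges long. By Lemma~\ref{lem:local}, we can divide $P\cap B(x,r)$ into at most $65\mu$ groups of diameter at most $r/8$. Orient $T$, and suppose that three long edges start in one group. Among three unit vectors, two have inner product at least $-1/2$ and hence distance at most $\sqrt3$. So there are long edges $(u,v)$ and $(u',v')$, of lengths $a\ge b>r$, with $|uu'|\le r/8$ and
\[
|vv'|\le |uu'|+(a-b)+\sqrt3\,b .
\]
Replacing them by $uu'$ and $vv'$ gives a tour and changes the length by at most $r/4-(2-\sqrt3)b<0$, a contradiction. Thus at most two long edges start in each group, and by symmetry at most two end there. The sum in~\eqref{eq:density} is therefore at most $32\mu r+260\mu r$.
\end{proof}

\section{The DTSP}\label{sec:D}
We first solve the DTSP in Euclidean space, and then show that the triangle inequality alone would not suffice.

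\subsection{Polynomially solvable cases}
\begin{theorem}\label{thm:D}
The DTSP can be solved in $n^{O(\mu)}$ time in Euclidean space of any dimension.
\end{theorem}

\noindent The proof uses balanced cuts whose size does not depend on the dimension.

\begin{lemma}\label{lem:cut}
Let $E$ be a nonempty multiset of edges on $P$, and let $\pi$ be a probability measure on $P$ that gives each city weight at most $1/2$. There is a set $X\subseteq P$ with $|\delta_E(X)|\le1600\mu(E)$ such that $\pi(X)$ and $\pi(P\setminus X)$ are both at least $1/1600$.
\end{lemma}
\begin{proof}
Let $r>0$ be the smallest radius for which some ball $B(x,r)$ with $x\in P$ has weight more than $1/2$. Choose independently $\rho$ uniform in $[r,2r]$, $t$ uniform in $[-10r,10r]$, and a standard Gaussian vector $g$. Put
\[
X=\{y\in P\cap B(x,\rho)\mid \ip{y-x}{g}\le t\}.
\]
An edge with no endpoint in $B(x,2r)$ is never cut. Any other edge $e$ is cut by the sphere with probability at most $|e|/r$, and by the hyperplane with probability at most $|e|/(20r)$. So it lies in $\delta_E(X)$ with probability at most $2\min\{|e|,2r\}/r$. The expectation of $|\delta_E(X)|$ is thus at most $4\mu(E)$, and the event $|\delta_E(X)|>1600\mu(E)$ has probability less than $1/400$.

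By the choice of $r$, the cities at distance less than $r$ from a given city have weight at most $1/2$. Hence the pairs $(y,z)$ with $y\in B(x,r)$ and $|yz|\ge r$ have product weight at least $1/4$. We claim that each such pair satisfies $y\in X$ and $z\notin X$ with probability at least $1/200$.

If $z\notin B(x,2r)$, the probability is $1/2$ by symmetry. Otherwise, $\ip{z-y}{g}\ge r$ holds with probability at least $0.15$. By Chebyshev's inequality, $\ip{y-x}{g}$ and $\ip{z-x}{g}$ both lie in $[-10r,10r]$ except with probability at most $0.05$. When these events all occur, $t$ falls between the two values with probability at least $1/20$. This proves the claim.

Consequently $\pi(X)\pi(P\setminus X)$ has expectation at least $1/800$. It never exceeds $1/4$, so it is at least $1/1600$ with probability at least $1/400$. Some outcome therefore has all the required properties.
\end{proof}

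\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $q=10^6\lceil\mu\rceil$ and $w=1600q$, and let $T$ be an optimal tour. By Theorem~\ref{thm:dp}, it suffices to show that $T$ has width at most $w$. Since $\partial(P)=0$, we only need to split each set $Y$ with $|Y|\ge2$ and $\partial(Y)\le w$ into two nonempty parts that satisfy the same bound on $\partial$.

Each city meets four edges of $T$ and $\Gamma$ together. If $\partial(Y)\le w-4$, we split off any single city. Otherwise, give each city of $Y$ a weight proportional to the number of edges of $\delta_T(Y)$ and $\delta_\Gamma(Y)$ that it meets, and give the other cities weight zero. No weight exceeds $1/2$. The multiset union $E$ of $T$ and $F$ has density at most $301\mu$ by Proposition~\ref{prop:tour}. Let $X$ be given by Lemma~\ref{lem:cut}. Then $\partial(X)\le2|\delta_E(X)|\le q$ by~\eqref{eq:guide}. Both $Y\cap X$ and $Y\setminus X$ are nonempty, and
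\[
\partial(Y\cap X)\le\pi(X)\,\partial(Y)+\partial(X)\le\Big(1-\frac1{1600}\Big)w+q=w .
\]
The same estimate holds for $Y\setminus X$.
\end{proof}

\subsection{NP-hard cases}
Definition~\eqref{eq:density} makes sense in every metric space.

\begin{proposition}\label{prop:metric}
The DTSP with $\mu\le17$ is NP-hard for general metrics, and hence for the $\ell_\infty$ norm in varying dimension.
\end{proposition}
\begin{proof}
We reduce from the Hamiltonian cycle problem in a bipartite graph~\cite{garey} with sides $\{u_1,\ldots,u_m\}$ and $\{v_1,\ldots,v_m\}$. Put $t_j=2^jm$, $|u_iu_j|=|i-j|$, and $|v_iv_j|=t_i+t_j$ for $i\ne j$. Let $|u_iv_j|$ be $t_j$ if $u_iv_j$ is an edge of the graph, and $t_j+1$ otherwise. This is a metric. Every tour has length at least $2\sum_jt_j$. Equality holds exactly when each $u_i$ is joined to two of its neighbors in the graph, that is, when the tour is a Hamiltonian cycle of the graph.

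Let $F$ be the path $u_1,\ldots,u_m,v_1,\ldots,v_m$, and consider the sum in~\eqref{eq:density}. The edges $u_iu_{i+1}$ contribute at most $4r$. The edges at $x$ and the edge $u_mv_1$ contribute at most $3r$. Any $v_j\ne x$ in $B(x,r)$ has $t_j\le r$, and its edges have total length at most $5t_j$, so these contribute at most $10r$. Finally, every metric on $n$ points embeds isometrically into $\Real^n$ with the $\ell_\infty$ norm.
\end{proof}

\section{The LTSP}\label{sec:L}
We now prove the two bounds in Table~\ref{table:l}.

\subsection{Polynomially solvable cases}
\begin{theorem}\label{thm:L}
The LTSP can be solved in $n^{O(L)}$ time in any dimension, without knowledge of the lines.
\end{theorem}

\noindent We apply Theorem~\ref{thm:D} to a minimum spanning tree, whose density is bounded by the next lemma.

\begin{lemma}\label{lem:mst}
Suppose that the following two conditions hold for every $x\in P$.
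\begin{enumerate}
\item For every $r>0$, the set $P\cap B(x,r)$ has a spanning tree of length at most $\alpha r$.
\item Among the unit vectors from $x$ toward other cities, at most $\gamma$ can be chosen with pairwise distances greater than $1/2$.
\end{enumerate}
Then every minimum spanning tree $F$ of $P$ satisfies $\mu(F)\le6\alpha+\gamma$.
\end{lemma}
\begin{proof}
The edges of $F$ with both endpoints in $B(x,6r)$ have total length at most $6\alpha r$, because replacing them by a spanning tree of $P\cap B(x,6r)$ leaves the graph connected. It remains to show that at most $\gamma$ edges join $B(x,r)$ to the complement of $B(x,6r)$.

Otherwise there are two such edges $uv$ and $u'v'$, with $u,u'\in B(x,r)$, for which the unit vectors from $x$ toward $v$ and $v'$ are at distance at most $1/2$. Assume $a=|xv|\ge b=|xv'|>6r$. Then
\[
|uu'|+|vv'|\le2r+(a-b)+b/2<a-r\le|uv| .
\]
Replacing $uv$ by $uu'$ and $vv'$ gives a shorter connected graph, a contradiction.
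\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
The cities of $B(x,r)$ on one line form a path of length at most $2r$, which can be joined to $x$ at cost at most $r$. So we may take $\alpha=3L$. The unit vectors from $x$ toward one line lie on a unit circle, so we may take $\gamma=12L$. A minimum spanning tree thus has density at most $30L$, and Theorem~\ref{thm:D} applies.
\end{proof}

\subsection{W[1]-hard cases}
\begin{theorem}\label{thm:hard}
The LTSP is W[1]-hard with parameter $L$, even for parallel lines in the plane and integer coordinates bounded by a polynomial in $n$. Unless ETH fails, this case cannot be solved in $g(L)n^{o(L)}$ time for any computable function $g$.
\end{theorem}

We reduce from the problem of deciding whether a graph $H$ on the vertices $0,\ldots,m-1$ has a clique of size $k$. This problem is W[1]-hard~\cite{downey}, and under ETH it has no $g(k)m^{o(k)}$-time algorithm~\cite{chen}. We assume that $m,k\ge2$ and, after adding a universal vertex if necessary, that $k$ is even.

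The construction has two scales. On the large scale, a packing of disks forces the tour to follow $k$ zigzag wires, which in each column all go up or all go down. On the small scale, centers of disks are replaced by tiny clusters of cities. The position at which a wire enters its clusters encodes a vertex of $H$.

Call $(i,u,i',u')$ a \emph{conflict} if $1\le i<i'\le k$ and the vertices $u,u'$ of $H$ are equal or nonadjacent. A \emph{block} is a sequence of columns, one for each conflict. We use $R=2\cdot10^5km^2$ blocks. The total number $J$ of columns is even.

\subsubsection{The disk packing}
We place the disks of Table~\ref{table:disks}. Their centers are called \emph{sites}.

\begin{table}[htb]
\caption{The large disks; the upper sign in $\mp$ belongs to $U$ and the lower sign to $V$}\label{table:disks}
\centering
\begin{tabular}{l|l|c|l}
\hline\hline
Site & Coordinates & Radius & Range\\
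\hline
$U_{ij},V_{ij}$ & $(186j\mp48,\ 128i)$ & 40 & $i\in[k]$, $j\in[J]$\\
$S_{ij}$ & $(186j,\ 128i+64)$ & 40 & $0\le i\le k$, $j\in[J]$\\
$C_{ij}$ & $(186j+93,\ 128i+60(-1)^j)$ & 35 & $i\in[k]$, $0\le j\le J$\\
$U_{0j},V_{0j}$ & $(186j\mp25,\ 4)$ & 25 & $j\in[J]$\\
$U_{k+1,j},V_{k+1,j}$ & $(186j\mp25,\ 128k+124)$ & 25 & $j\in[J]$\\
\hline
\end{tabular}
\end{table}

We also add chains of unit disks, whose centers are further sites spaced 2 apart along axis-parallel paths. Each chain is tangent at its ends to the two disks that it joins. The chains join
\begin{enumerate}
\item $V_{ij}$ to $U_{i,j+1}$ horizontally, for $i\in\{0,k+1\}$ and $j<J$;
\item $C_{i0}$ to $C_{i+1,0}$ for odd $i\in[k-1]$, and $C_{iJ}$ to $C_{i+1,J}$ for even $i\in[k-1]$, vertically;
\item $V_{0J}$ to $C_{1J}$, and $V_{k+1,J}$ to $C_{kJ}$, first horizontally and then vertically;
\item $U_{01}$ to $U_{k+1,1}$, horizontally to abscissa 55, then vertically, and horizontally back.
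\end{enumerate}

The coordinates show that all disks have disjoint interiors. Apart from the chains, the tangencies are as follows. The disk at $S_{ij}$ touches those at $U_{ij},V_{ij},U_{i+1,j},V_{i+1,j}$. The disk at $C_{ij}$ touches those at $V_{ij}$ and $U_{i,j+1}$, when these exist. For $i\in\{0,k+1\}$, the disks at $U_{ij}$ and $V_{ij}$ touch each other. All coordinates and radii are integers and the radii are at most 40, so two disks that do not touch are at distance at least $1/200$.

Let $G$ be the tangency graph on the sites and let $N=O(kJ)$ be the number of sites. Every Hamiltonian cycle of $G$ has the same length $\ell_0$, namely twice the sum of the radii.

\begin{lemma}\label{lem:cycles}
A Hamiltonian cycle of $G$ consists of the end chains (items 2 to 4) and $k+2$ paths from left to right, called wires, where wire $i\in\{0,\ldots,k+1\}$ contains all sites $U_{ij}$ and $V_{ij}$. Each column $j$ is either \emph{up}, with $S_{ij}$ on wire $i$ for all $i$, or \emph{down}, with $S_{ij}$ on wire $i+1$ for all $i$. All $2^J$ choices occur.
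\end{lemma}
\begin{proof}
The sites $C_{ij}$ and the sites of the chains have degree two, so their edges are forced. Each $U_{ij}$ and each $V_{ij}$ then needs exactly one more edge. If $U_{0j}V_{0j}$ is used, then $S_{0j}$ must be joined to $U_{1j}$ and $V_{1j}$, so $S_{1j}$ must be joined to $U_{2j}$ and $V_{2j}$, and so on. The column is down. Otherwise $U_{0j}$ and $V_{0j}$ are both joined to $S_{0j}$, so $U_{1j}$ and $V_{1j}$ are both joined to $S_{1j}$, and so on. The column is up. Since $k$ is even, the end chains join the wires into a single cycle for every choice.
\end{proof}

\subsubsection{The clusters}
Put $D=10^4N$, $M=kmD$ and $\eta=M^{-4}$. A cluster consists of integer points on two \emph{rows}, at heights $12$ and $-12$. There are two kinds.
\begin{enumerate}
\item A \emph{short cluster} has $W=mD$, and each row contains the integer abscissas in $[-W,W]$, with the following exceptions. For certain $v\in\{0,\ldots,m-1\}$, the row omits the seven abscissas at distance less than 4 from $vD$. We then say that the row has \emph{gap} $v$. A gap has length 8.
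\item A \emph{long cluster} has $W=M^3$. Its upper row contains all integer abscissas in $[-W,W]$, and its lower row all those in $[-W-18,W+18]$.
\end{enumerate}
To place a cluster at a site $y$ means to create the cities $y+\eta p$ for all points $p$ of the cluster. We place long clusters at $U_{ij}$ and $V_{ij}$ for $i\in[k]$. We place short clusters at all $S_{ij}$, and at $C_{ij}$ for $0<j<J$. Every other site is a single city.

The rows of the short clusters have all $m$ gaps, with two exceptions in each column. If column $j$ belongs to the conflict $(i,u,i',u')$, then the lower row at $S_{ij}$ lacks gap $u$, and the upper row at $S_{i'-1,j}$ lacks gap $u'$. This completes the instance. It has polynomially many cities, and they lie on $O(k)$ horizontal lines.

Consider a site with a cluster on a Hamiltonian cycle of $G$. The unit vectors toward its left and right neighbors have the form $a=(-c,\pm s)$ and $b=(c,\pm s)$. Here $(c,s)=(3/5,4/5)$ on wires $1,\ldots,k$, and $(c,s)=(5/13,12/13)$ on wires $0$ and $k+1$. The visit is a \emph{bounce} if the two signs agree, and a \emph{passage} otherwise. Every visit to a short cluster is a bounce.

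For a Hamiltonian path of the unscaled cluster, from $p=(p_1,p_2)$ to $q=(q_1,q_2)$ and of length $\len$, define
\[
f=\len-\ip pa-\ip qb,\qquad \Delta=|p_1-q_1|,\qquad \tau=-a_2p_2-b_2q_2 .
\]
The value $\eta f$ will be the first-order contribution of the cluster to the length of a tour. We have $f\ge\len-c\Delta+\tau$, with equality when $p_1\le q_1$.

A \emph{switch} is an edge of the path that joins the two rows. A \emph{break} is a segment between consecutive points of a row that is not covered by an edge of the path within that row.

\begin{lemma}\label{lem:rows}
Let $I'\subseteq I$ be the ranges of abscissas of the two rows, and let $K=(1+c)|I|+(1-c)|I'|$. Suppose that the path has $\sigma$ switches and that its breaks have total length $z$. Let $\omega$ be the length of the part of $I\setminus I'$ between $p_1$ and $q_1$. Then there are at most $\sigma-1$ breaks, and
\begin{align}
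\len&\ge2|I|+\Delta-2z-2\omega,\label{eq:var}\\
\len-c\Delta&\ge K+24s\sigma-(1+c)z-2c\omega.\label{eq:main}
\end{align}
\end{lemma}
\begin{proof}
Deleting the switches leaves $\sigma+1$ subpaths, and a row with $t$ subpaths has at most $t-1$ breaks. This gives the first claim.

Let $\Lambda$ be the total length of the horizontal projections of all edges. Consider a vertical line through $I$ that avoids the points. If it does not separate $p$ from $q$, the path crosses it at least twice. If it does, the path crosses it an odd number of times, and at least three times unless the line meets a break or misses $I'$. Hence $\Lambda\ge2|I|+\Delta-2z-2\omega$, which implies~\eqref{eq:var}.

The horizontal edges have total length $h\ge|I|+|I'|-z$. A switch with horizontal projection $t$ has length at least $ct+24s$, since $c^2+s^2=1$. Therefore $\len\ge(1-c)h+c\Lambda+24s\sigma$, and~\eqref{eq:main} follows.
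\end{proof}

In a bounce, call the row on the side of the two neighbors the \emph{near row}.

\begin{lemma}\label{lem:short}
For a bounce at a short cluster, the minimum of $f$ is $f^*=4W+48-8(1+c)-24s$. For each gap of the near row, it is attained with $p$ and $q$ at the ends of that gap. If $f<f^*+1$, then $\Delta<160$ and some gap of the near row lies between $p$ and $q$.
\end{lemma}
\begin{proof}
The boundary of the rectangle with one gap of the near row removed gives $f=f^*$.

For an arbitrary path, let $\beta$ be the number of its endpoints that are not on the near row. Then $\tau=24s(\beta-1)$, and $\sigma+\beta$ is even and at least 2. Since $K=4W$ and $\omega=0$, inequality~\eqref{eq:main} gives
\[
f-f^*\ge24s(\sigma+\beta)-(1+c)z-48+8(1+c).
\]
If $\sigma+\beta\ge4$, we use $z\le8(\sigma+\beta-1)$ and $24s>8(1+c)$ to get $f-f^*\ge96s-48-16(1+c)>1$. If $\sigma+\beta=2$ and $z\le1$, we get $f-f^*\ge48s-48+7(1+c)>1$. Both estimates hold for both values of $(c,s)$.

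In the remaining case $\sigma=2$, $\beta=0$, and the only break is a gap of the near row. The two subpaths in that row cover the parts to the left and to the right of the gap, so the gap lies between $p$ and $q$. If $\Delta\ge160$, then~\eqref{eq:var} gives $f-f^*\ge0.4\Delta-56>1$. If $\Delta<160$, then $p$ and $q$ are closer to the gap than to the ends of the row. The two subpaths then have total length at least $(2W-8)+(\Delta-8)$. The other row and the switches add at least $2W+48$. Thus $f-f^*\ge(1-c)(\Delta-8)\ge0$.
\end{proof}

\begin{lemma}\label{lem:long}
For a long cluster we have $K=4W+57.6$. Put $f^*=K+17.6$ for a bounce and $f^*=K+35.2$ for a passage.
\begin{enumerate}
\item For each integer $t\in[0,mD]$, some path with $p$ and $q$ within distance $25$ of $(t,0)$ has $f=f^*$.
\item Every path has $f\ge f^*-80$.
\item If $|p_1|,|q_1|\le W/2$, then $f\ge f^*$. If moreover $f<f^*+1$, then $\Delta<160$.
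\end{enumerate}
\end{lemma}
\begin{proof}
Here $(c,s)=(0.6,0.8)$. The cluster spans a trapezoid with two slanted sides of length 30. For a bounce, take its boundary without the segment $[t,t+1]$ of the near row. Then $f=(4W+95)-0.6-19.2=f^*$.

For a passage, start at abscissa $t$ in the row on the side of the left neighbor. Go around the left end of the trapezoid to abscissa $t+19$ in the other row. Switch back to abscissa $t+1$, and go around the right end to abscissa $t+20$ in the other row. Then $f=(4W+124)-12-19.2=f^*$. This proves the first statement.

All breaks have length 1, so~\eqref{eq:main} gives
\begin{equation}\label{eq:long}
f\ge K+1.6+17.6\sigma+\tau-1.2\omega .
\end{equation}
The second statement follows from $\sigma\ge1$, $\tau\ge-19.2$ and $\omega\le36$.

In the third statement $\omega=0$. If $\sigma=1$, each row is covered by one subpath that starts at distance at least $W/2$ from both ends of the row. Then $\len\ge5W$ and $c\Delta\le0.6W$, so $f>f^*+1$. If $\sigma\ge2$, then~\eqref{eq:long} gives $f\ge f^*$; for a passage with $\sigma=2$ we use that $p$ and $q$ are in the same row, so that $\tau=0$. It also gives $f>f^*+1$ when $\sigma\ge4$. Finally, if $\sigma\le3$ and $\Delta\ge160$, then~\eqref{eq:var} gives $f\ge4W+48.8+0.4\Delta>f^*+1$.
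\end{proof}

\subsubsection{The length of a tour}
Let $\Phi$ be the sum of the values $f^*$ over all clusters along a Hamiltonian cycle of $G$. This sum is the same for all such cycles. Indeed, in each column exactly one site $S_{ij}$ lies on wire $0$ or wire $k+1$. Also, $C_{i,j-1}$ and $C_{ij}$ lie on opposite sides of height $128i$, so exactly one of the visits to $U_{ij}$ and $V_{ij}$ is a bounce. Put $Z=3km^2D^2$.

Call an edge of a tour a \emph{link} if it joins cities of different sites. A tour is \emph{regular} if its links form a Hamiltonian cycle of $G$.

\begin{lemma}\label{lem:regular}
Every tour of length at most $\ell_0+\eta\Phi+2\eta^2Z$ is regular.
\end{lemma}
\begin{proof}
Since $\Phi\le5M^3N$, the stated bound is at most $\ell_0+6N/M$. Each city is within $2/M$ of its site. So the length of a link is at least the sum of the two radii, each reduced by $2/M$, plus the distance between the two disks. Every site meets a positive even number of links. If some site meets four or more, or if some link joins disks that do not touch, the tour has length at least $\ell_0-4N/M+1/200$. This exceeds the bound, because $M\ge10^4N$.
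\end{proof}

Consider a link $e$ of a regular tour, from $y+\eta q$ to $y'+\eta p$. Write $y'-y=\ell\theta$ with $\theta$ a unit vector, so that $2\le\ell\le80$. Let $\xi=p-q$, and let $\xi_\perp$ be its component orthogonal to $\theta$. The length of the link is exactly $|e|=\ell+\eta\ip{\xi}{\theta}+\varepsilon_e$, where
\begin{equation}\label{eq:second}
\varepsilon_e=\frac{\eta^2|\xi_\perp|^2}{|e|+\ell+\eta\ip{\xi}{\theta}},\qquad\text{and hence}\qquad \frac{\eta^2|\xi_\perp|^2}{200}\le\varepsilon_e\le\eta^2|\xi|^2 .
\end{equation}
On wires $1,\ldots,k$ we have $|\xi_\perp|\ge0.8|\xi_1|-15$, since $|\xi_2|\le24$. Summing over the links and the paths inside the clusters, we find that a regular tour has length
\begin{equation}\label{eq:length}
\ell_0+\eta\Phi+\eta\sum_{\text{clusters}}(f-f^*)+\sum_{\text{links }e}\varepsilon_e .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
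Suppose first that $v_1,\ldots,v_k$ form a clique of $H$. Let the column of a conflict $(i,u,i',u')$ be up if $v_i\ne u$. Otherwise $v_{i'}\ne u'$, and we let it be down. Then every short cluster on wire $i\in[k]$ has gap $v_i$ in its near row. By Lemmas~\ref{lem:short} and~\ref{lem:long}, each cluster on this wire has a path with $f=f^*$ whose ends are within 25 of $(v_iD,0)$. On wires $0$ and $k+1$ we use gap $0$.

The first and the last link of each wire $i\in[k]$ have $|\xi|\le mD$, and all other links have $|\xi|\le50$. By~\eqref{eq:second} and~\eqref{eq:length}, the tour has length at most
\[
\ell_0+\eta\Phi+\eta^2(2km^2D^2+2500N)\le\ell_0+\eta\Phi+\eta^2Z .
\]

Conversely, take a tour of length at most $\ell_0+\eta\Phi+2\eta^2Z$. It is regular by Lemma~\ref{lem:regular}. The last two terms of~\eqref{eq:length} add up to at most $2\eta^2Z$, which is less than $\eta$.

Suppose that the path in some long cluster has an endpoint with abscissa outside $[-M^3/2,M^3/2]$. The link $e$ at that endpoint leads to a short cluster or to a single city. So $|\xi_\perp|\ge M^3/4$ and $\varepsilon_e\ge\eta M^2/3200>81\eta$. By Lemma~\ref{lem:long}, this cluster and this link together contribute more than $\eta$. No link joins two long clusters, and all clusters without such an endpoint have $f\ge f^*$. The total would therefore exceed $\eta$, which is impossible.

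It follows that $f^*\le f<f^*+1$ in every cluster. Hence $\Delta<160$ in every cluster, and in each short cluster a gap of the near row lies between $p$ and $q$. This gap is unique because $D$ is large. For $i\in[k]$, let $v_{ij}$ be the gap that wire $i$ uses at its site of type $S$ in column $j$.

Suppose that $v_{ij}\ne v_{i,j+1}$. Between the two sites the wire has four links and three clusters, so the values $|\xi_1|$ of these links add up to at least $D-800$. One of the links then has $|\xi_\perp|\ge D/10$, and so $\varepsilon_e\ge\eta^2D^2/20000$. If this happened inside each of the $R$ blocks, the links would contribute at least $10km^2D^2\eta^2>2\eta^2Z$.

Thus there is a block in which each wire $i\in[k]$ has a constant value $v_i$. Consider the column of a conflict $(i,u,i',u')$ in this block. If it is up, the near row at $S_{ij}$ is the lower row, so $v_i\ne u$. If it is down, the near row at $S_{i'-1,j}$ is the upper row, so $v_{i'}\ne u'$. The vertices $v_1,\ldots,v_k$ avoid every conflict and therefore form a clique.

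The reduction takes polynomial time and has $L=O(k)$. Scaling by $M^4$ makes all coordinates integers of polynomial size. Both claims follow.
\end{proof}

\begin{remark}
After scaling, the two thresholds in the proof differ by $\eta Z\ge n^{-O(1)}$. So the hardness does not come from comparing sums of square roots, and it persists when distances are rounded to $O(\log n)$ bits. Since a minimum spanning tree of the instance has density $O(k)$, the exponent in Theorem~\ref{thm:D} is also optimal up to a constant factor under ETH.
\end{remark}

\section{Extensions to curves and other norms}\label{sec:ext}
Lemma~\ref{lem:mst} uses very little about lines, and it applies to several families of curves that may cross or touch freely.

\begin{corollary}\label{cor:curves}
The TSP can be solved in $n^{O(L)}$ time if the cities lie on
\begin{enumerate}
\item $L$ convex curves, each contained in some plane in $\Real^d$;
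\item $L$ curves in $\Real^2$, each the graph of a 1-Lipschitz function in its own orthonormal frame; or
\item the zero set in $\Real^2$ of a nonzero polynomial of degree $L$.
\end{enumerate}
\end{corollary}
\begin{proof}
We verify the conditions of Lemma~\ref{lem:mst} with $\alpha,\gamma=O(L)$. In the first case, the unit vectors from $x$ toward one curve lie in a subspace of dimension at most three, so $\gamma=O(L)$. In the other cases $\gamma\le12$.

The cities of $B(x,r)$ on one convex curve lie on the boundary of a convex polygon of perimeter at most $2\pi r$. Those on one Lipschitz graph form a path of length at most $2\sqrt2\,r$. Joining these pieces to $x$ gives $\alpha=O(L)$ in the first two cases.

In the third case, all but finitely many axis-parallel lines meet the zero set in at most $L$ points. Its length inside $B(x,r)$ is thus at most $4Lr$. The zero set has at most $L(2L-1)$ connected components~\cite{milnor}. So its part inside the disk, together with the boundary circle, has $O(L^2)$ components. Any $t$ points of the disk can be connected by a tree of length $O(r\sqrt t)$. We obtain a connected set of length $O(Lr)$ that contains $P\cap B(x,r)$, and doubling and shortcutting it gives $\alpha=O(L)$.
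\end{proof}

\noindent A regular $C^1$ curve with a compact parameter interval splits into finitely many Lipschitz graphs, so the second case includes every fixed finite family of such curves. Any $n$ points of the plane lie on an algebraic curve of degree $O(\sqrt n)$, so the third case contains the classical $n^{O(\sqrt n)}$ bound for the planar TSP (see~\cite{smith}).

\begin{proposition}\label{prop:norm}
For any norm on $\Real^d$, the DTSP can be solved in $n^{O(3^d\sqrt d\,\mu)}$ time. The LTSP with constant $L$ is polynomially solvable in every normed space.
\end{proposition}
\begin{proof}
Lemmas~\ref{lem:local} and~\ref{lem:mst} hold in any norm, with the same proofs. By a volume argument, any $3^d+1$ unit vectors include two at distance at most 1. Using this in the proof of Proposition~\ref{prop:tour} gives $\mu(T)=O(3^d\mu)$.

By John's theorem there is a Euclidean norm $|\cdot|$ with $|v|\le\|v\|\le\sqrt d\,|v|$ for all $v$. Passing to this norm multiplies the density of any edge set by at most $\sqrt d$. We apply Lemma~\ref{lem:cut} in the Euclidean norm, and the proof of Theorem~\ref{thm:D} gives width $O(3^d\sqrt d\,\mu)$.

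For the LTSP, the lines span an affine subspace of dimension less than $2L$, and Lemma~\ref{lem:mst} applies with $\alpha=3L$ and $\gamma=25L$.
\end{proof}

\section{Conclusions}\label{sec:con}
The Euclidean TSP with cities on $L$ arbitrary lines can be solved in $n^{O(L)}$ time, and under ETH the exponent must be linear in $L$ even when the lines are parallel. The algorithm rests on the fact that an optimal tour decomposes into pieces that occupy few intervals of one order of the cities, and this order can be read off a minimum spanning tree. The constant in the exponent remains to be determined. In particular, we do not know whether arbitrary lines in the plane admit the bound $n^{L+O(1)}$ that holds for parallel ones.

\end{document}
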